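\documentclass[a4paper,11pt]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\qbinom}[3]{\genfrac{[}{]}{0pt}{}{#1}{#2}_{#3}}
\newcommand{\qnumb}[2]{[{#1}]_{#2}}
\newcommand{\PS}{\mathcal{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Hom}{Hom}

\title{The order of magnitude in Fisher's inequality for designs in polar spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

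\begin{document}
\maketitle

\begin{abstract}
Kiermaier, Schmidt and Wassermann proved an analog of Fisher's inequality for $t$-designs in finite classical polar spaces of rank $r$ over $\F_q$. If $t\geq2$ and the block dimension $k$ is less than $r$, there are at least as many blocks as points, that is, at least about $q^{2r}$.

In this article, we study the true minimum for fixed $q$ and $t$. We show that the number of blocks is at least a constant times $q^{(t+1)r}$. For $t=2$, this raises the exponent of the number of points from $1$ to $3/2$, and a construction in hyperbolic polar spaces shows that $3/2$ is best possible. For every $t\geq 2$, every type of polar space and every $\delta>0$, we prove that the minimum lies between $q^{(2t-\delta)r}$ and $q^{(2t+\delta)r}$ for large $r$ and all but a bounded number of values of $k$.

\par\vskip\baselineskip\noindent
\textbf{Keywords.} Polar spaces, designs, Fisher's inequality, trades, lattices.
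\end{abstract}

\section{Introduction}

A finite classical polar space $\PS$ consists of the totally isotropic or totally singular subspaces of a non-degenerate form over $\F_q$. Its maximal elements, the \emph{generators}, have a common dimension $r$, the \emph{rank}. The kind of form and the field make up the \emph{type} $Q$.

A set $D$ of $k$-dimensional subspaces of $\PS$, called \emph{blocks}, is a \emph{$t$-$(r,k,\lambda)_Q$ design} if each $t$-dimensional subspace of $\PS$ lies in precisely $\lambda$ blocks. The case $k=r$ is due to Segre~\cite{Segre}, and the theory for general $k$ was developed by Kiermaier, Schmidt and Wassermann~\cite{KSW}. We write $b_Q(t,r,k)$ for the least number of blocks of a non-empty design with these parameters and any $\lambda$.

For $2\leq t\leq k<r$, the Fisher inequality of \cite[Sec.~6]{KSW} says that $b_Q(t,r,k)$ is at least the number of points of $\PS$, which has order $q^{2r}$. For $k=r$, Delsarte's inequality~\cite{Delsarte} gives the order $q^{2\lfloor t/2\rfloor r}$, and it is reported in \cite{KSW} that Schmidt expected an extension to $k<r$. Linear programming bounds in the general setting of regular semilattices are given in \cite{KK}. Non-existence results for $\lambda=1$ are due to Schmidt and Wei\ss{}~\cite{SW} for $k=r$, and to Xu, Feng and Yu~\cite{XFY} for $k\in\{r-1,r\}$. In the other direction, Wei\ss{}~\cite{Weiss} applied the method of Kuperberg, Lovett and Peled~\cite{KLP} to show that $b_Q(t,r,k)\leq q^{21tr}$ if $k>\frac{21}{2}t$ and $r$ is at least a constant times $k^2$.

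In this article, we fix $Q$ and $t\geq2$ and let the rank grow. Section~\ref{sec:prelim} contains the notation. In Section~\ref{sec:fisher}, we replace Fisher's inequality by
\[
  b_Q(t,r,k)\gg q^{(t+1)r}\qquad\text{for all }t\leq k<r
\]
(Theorem~\ref{thm:fisher}). This bound comes from the integrality conditions of \cite{KSW}, and most of our work goes into showing that the bounds obtained in this way are sharp. In Section~\ref{sec:hyperbolic}, an explicit construction (Theorem~\ref{thm:hyperbolic}) yields
\[
  b_{\Omega^+(q)}(2,r,r-1)\asymp q^{3r}.
\]
So for $2$-designs with $k<r$, the optimal form of Fisher's inequality bounds the number of blocks by the power $3/2$ of the number of points.

In Section~\ref{sec:trades}, we prove that all trades are linear combinations of trades whose size is bounded independently of $r$ and $k$ (Theorem~\ref{thm:trades}). Section~\ref{sec:rounding} turns this into a rounding lemma. In Section~\ref{sec:small}, we deduce that $b_Q(t,r,k)\ll r^{13}q^{2tr}$ for large $r$ and all $2t<k\leq r$ (Theorem~\ref{thm:small}). Hence for each $\delta>0$ and large $r$,
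\[
  q^{(2t-\delta)r}\leq b_Q(t,r,k)\leq q^{(2t+\delta)r}
\]
for all but $O(\delta^{-2})$ values of $k$ (Corollary~\ref{cor:main}). For the exceptional values, which include $k=r$, we do not determine the exponent in general. They are discussed in Section~\ref{sec:outlook}.

\section{Preliminaries}\label{sec:prelim}

We follow the notation of \cite{KSW}. Dimensions are vector space dimensions, $\qbinom{r}{k}{q}$ is the Gaussian binomial coefficient, and $\qnumb{r}{q}=\qbinom{r}{1}{q}$. The types $\Omega^+(q)$, $U^+(q)$, $\Sp(q)$, $\Omega(q)$, $U^-(q)$, $\Omega^-(q)$ have the parameters $\epsilon=-1,-\frac12,0,0,\frac12,1$, where $q$ is a square for the Hermitian types $U^\pm(q)$. For even $q$, we replace $\Omega(q)$ by the isomorphic $\Sp(q)$. Then Witt's extension theorem holds for the full isometry group $G$ of the form.

The symbols $O$, $o$, $\ll$, $\asymp$ and the phrase ``for large $r$'' involve constants that depend only on $Q$ and $t$. In particular, all estimates are uniform in $k$.

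By \cite[Lemma 9.4.1]{BCN}, the number of $k$-subspaces of $\PS$ is
\begin{equation}\label{eq:count}
  \qbinom{r}{k}{Q}=\qbinom{r}{k}{q}\prod_{i=r-k+1}^r(q^{i+\epsilon}+1)\geq q^{k(2r-(3k+1)/2)}.
\end{equation}
We put $v=\qbinom{r}{t}{Q}\asymp q^{2tr}$. A $t$-$(r,k,\lambda)_Q$ design $D$ has
\begin{equation}\label{eq:size}
  \#D=\lambda v\Big/\qbinom{k}{t}{q}\asymp\lambda q^{t(2r-k)}
\end{equation}
blocks. By \cite[Lemma 5]{KSW}, each $j$-subspace with $j\leq t$ lies in a constant number $\lambda_j$ of blocks. Here $\lambda_0=\#D$, $\lambda_t=\lambda$, and
\begin{equation}\label{eq:integral}
  \lambda_j(q^{k-j}-1)=\lambda_{j+1}a_j\qquad\text{with}\qquad a_j=(q^{r-j}-1)(q^{r-j+\epsilon}+1)
\end{equation}
for $0\leq j<t$. Both formulas also hold if repeated blocks are allowed. Unless stated otherwise, designs have no repeated blocks.

\section{Fisher's inequality for $k<r$}\label{sec:fisher}

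The case $j=t-1$ of \eqref{eq:integral} has been used in \cite{XFY} to rule out Steiner systems with $k=r-1$. We estimate the combined effect of these conditions. Let
\[
  \gamma(r,k)=\sum_{i=0}^{t-1}\sum_{j=0}^{t-1}\Big(\gcd(k-i,\,r-j)+\gcd\big(k-i,\,2(r-j+\epsilon)\big)\Big).
\]

\begin{theorem}\label{thm:fisher}
Let $D$ be a non-empty $t$-$(r,k,\lambda)_Q$ design with $2\leq t\leq k<r$, possibly with repeated blocks, and let $c=r-k$. Then
\begin{enumerate}[(a)]
\item $\#D\gg q^{2tr-\gamma(r,k)}$,
\item $\#D\gg q^{(t+\min(c,t))r-2t^2c}$,
\item $\#D\gg q^{(t+1)r}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $a=a_0\cdots a_{t-1}\asymp q^{2tr}$. By \eqref{eq:integral}, $a$ divides $\#D\cdot\prod_{i<t}(q^{k-i}-1)$, so
\[
  \#D\geq a\Big/\prod_{i=0}^{t-1}\gcd(q^{k-i}-1,a).
\]
Since $a_j$ divides $(q^{r-j}-1)(q^{2(r-j+\epsilon)}-1)$, this gives (a).

For $l\geq1$, let $\omega_l=(q^l-1)(q^{l+\epsilon}+1)$, a positive integer of order $q^{2l}$. If $c+i-j\geq1$, then $a_j\equiv\omega_{c+i-j}\pmod{q^{k-i}-1}$. Hence $\gcd(q^{k-i}-1,a)\ll q^{2tc}$ for the $\min(c,t)$ indices $i\geq t-c$. For the other indices, we bound the gcd by $q^r$. This proves (b).

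For (c), let $h=\gcd(q^{k-t+1}-1,\omega_c)\ll q^{2c}$. By \eqref{eq:integral}, $\lambda=\lambda'(q^{k-t+1}-1)/h$ with a positive integer $\lambda'$. So \eqref{eq:size} gives
\[
  \#D\gg\lambda'q^{(t+1)r+(t-1)c}/h.
\]
This settles the cases $t\geq3$ and $c=1$. Let $t=2$ and $c\geq2$. Then $\lambda_1=\lambda'a_1/h$, so $q^k-1$ divides $\lambda'a_0a_1$. With $h'=\gcd(q^k-1,\omega_c\omega_{c-1})\ll q^{4c}$, we get $\lambda'\gg q^k/h'$. Therefore
\[
  \#D\gg q^{3r+c}/h\qquad\text{and}\qquad\#D\gg q^{4r}/(hh'),
\]
and it suffices to show that $h\ll q^c$ or $hh'\ll q^r$.
\begin{itemize}
\item For $\epsilon=0$, we have $\omega_l=q^{2l}-1$. If $h>q^c$, then $2c$ divides $k-1$. So $k$ is coprime to $2c$, and $h'\leq q\cdot q^{\gcd(k,2c-2)}\leq q^c$. Thus $hh'\leq q^{3c}\leq q^r$.
\item For $\epsilon\neq0$, let $g_1=\gcd(k-1,c)$ and $g_2=\gcd(2k-2,2c+2\epsilon)$. We use $\gcd(x^l-1,x^{l'}+1)\leq x^{\gcd(l,l')}+1$, with $x=\sqrt q$ for the Hermitian types and $x=q$ otherwise. It gives $h\ll q^{g_1+g_2/2}$. So we may assume $g_1+g_2/2>c+21$. As $g_1\leq c$ and $g_2/2\leq c+1$, both $g_1$ and $g_2/2$ exceed $20$, and one of them exceeds $c/2$. Hence $g_1g_2>20c$. On the other hand, $g_1$ and $g_2$ divide $2k-2$ and $\gcd(g_1,g_2)\leq2$, so $g_1g_2<4k$. It follows that $r>6c$ and $hh'\ll q^{6c}\leq q^r$.\qedhere
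\end{itemize}
\end{proof}

\section{Designs in hyperbolic polar spaces}\label{sec:hyperbolic}

We now show that Theorem~\ref{thm:fisher}(c) is sharp for $t=2$. The construction is based on the spaces of alternating forms of Delsarte and Goethals~\cite{DG}. For $n>2j$, let $C_j(n)$ be the set of the forms
\[
  (x,y)\longmapsto\Tr_{\F_{q^n}/\F_q}\sum_{i=1}^jb_i\big(x^{q^i}y-xy^{q^i}\big)\qquad(b_1,\ldots,b_j\in\F_{q^n})
\]
on the $\F_q$-space $\F_{q^n}$. If the $b_i$ are not all zero, the radical consists of the roots in $\F_{q^n}$ of a non-zero polynomial of degree at most $q^{2j}$. So $\#C_j(n)=q^{jn}$, and the non-zero forms have rank at least $n-2j$.

\begin{lemma}\label{lem:forms}
Let $w_1,w_2\in\F_{q^n}$ be linearly independent, and let $\varphi_1,\varphi_2$ be linear forms with $\varphi_1(w_1)=\varphi_2(w_2)=\varphi_1(w_2)+\varphi_2(w_1)=0$. Then exactly $q^3$ forms $\alpha\in C_2(n)$ satisfy $\alpha(w_i,\cdot)=\varphi_i$ for $i=1,2$.
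\end{lemma}

\begin{proof}
The pairs $(\varphi_1,\varphi_2)$ form a space of dimension $2n-3$, and each of them extends to an alternating form. By duality, it suffices to show that no non-zero tensor $w_1\wedge z_1+w_2\wedge z_2$ is annihilated by $C_2(n)$. Such a tensor can be written as $\sum_{l=1}^ex_l\wedge y_l$ with $e\in\{1,2\}$ and $2e$ independent vectors. Their Moore matrix is invertible, so the matrix with the entries
\[
  m_{ij}=\sum_{l=1}^e\big(x_l^{q^i}y_l^{q^j}-x_l^{q^j}y_l^{q^i}\big)\qquad(0\leq i,j<2e)
\]
is invertible, too. If the tensor is annihilated by $C_2(n)$, then $m_{ij}=0$ whenever $|i-j|\leq2$. So the row $i=1$ vanishes, a contradiction.
\end{proof}

Write $\F_{q^{r+1}}=X\oplus\langle u\rangle$, and realize $\Omega^+(2r,q)$ on $V=X\oplus X^*$ with the quadratic form $(x,y)\mapsto y(x)$. Then $L_\infty=X^*$ is a generator. For $\alpha\in C=C_2(r+1)$, let $\ell_\alpha=\alpha(u,\cdot)|_X\in X^*$ and
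\[
  L_\alpha=\{(x,\alpha(x,\cdot)|_X)\mid x\in X\},\qquad
  H_\alpha=\{(x,y)\in L_\alpha\mid\ell_\alpha(x)=0\},\qquad
  L'_\alpha=H_\alpha+\langle\ell_\alpha\rangle.
\]
Let $C'=\{\alpha\in C\mid\ell_\alpha=0\}$. For $\alpha\in C'$, the three subspaces coincide. For $\alpha\notin C'$, $L_\alpha$ and $L'_\alpha$ are generators meeting in $H_\alpha$, and $L'_\alpha\cap L_\infty=\langle\ell_\alpha\rangle$. We consider five families of $(r-1)$-subspaces:
\begin{itemize}
\item $D_1$: the subspaces $H_\alpha$ for $\alpha\notin C'$;
\item $D_2$: the hyperplanes of $L'_\alpha$ through $\ell_\alpha$ for $\alpha\notin C'$;
\item $D_3$: the hyperplanes of $L_\alpha$ for $\alpha\in C'$;
\item $D_4$: the hyperplanes of $L_\alpha$ for $\alpha\in C$;
\item $D_5$: the hyperplanes of $L_\infty$.
\end{itemize}

\begin{lemma}\label{lem:multi}
For $r\geq4$, the multiset $D=q^2D_1+qD_2+q^2D_3+(q-2)D_4+q^5(q-1)D_5$ is a $2$-$(r,r-1,q^5(q^{r-2}-1))_{\Omega^+(q)}$ design with repeated blocks.
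\end{lemma}

\begin{proof}
Let $T$ be a line of the polar space with basis $(x_1,y_1),(x_2,y_2)$. Let $e=\dim(T\cap L_\infty)$ and $\eta=\#\{\alpha\in C'\mid T\subseteq L_\alpha\}$. If $e=0$, Lemma~\ref{lem:forms} shows that $T\subseteq H_\alpha$ for $q^3$ forms $\alpha\in C$, and $T\subseteq L_\alpha$ for $q^5$ forms. If $e>0$, no $L_\alpha$ contains $T$.

Next, we count the triples $(\alpha,\zeta_1,\zeta_2)\in C\times\F_q^2$ with
\[
  \alpha(x_i+\zeta_iu,\cdot)|_X=y_i\qquad\text{and}\qquad\alpha(x_i,u)=0\qquad(i=1,2).
\]
If the two vectors $x_i+\zeta_iu$ are independent, there are $q^3$ choices for $\alpha$. Otherwise there is none, as $\dim T=2$. So for $e=0,1,2$, the number of triples is $q^5$, $q^4(q-1)$, $0$. A form $\alpha$ occurs if and only if $T\subseteq L'_\alpha$. It then occurs once for $\alpha\notin C'$, and $q^2$ times for $\alpha\in C'$. Hence the numbers of blocks through $T$ are as follows.
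\[
\begin{array}{c|ccccc}
 & D_1 & D_2 & D_3 & D_4 & D_5\\\hline
e=0 & q^3-\eta & (q^5-q^2\eta)\qnumb{r-3}{q} & \eta\qnumb{r-2}{q} & q^5\qnumb{r-2}{q} & 0\\
e=1 & 0 & q^4(q-1)\qnumb{r-2}{q} & 0&0&0\\
e=2 & 0&0&0&0&\qnumb{r-2}{q}
\end{array}
\]
Since $\qnumb{r-2}{q}=q\qnumb{r-3}{q}+1$, the terms with $\eta$ cancel in $D$, and each row gives $q^5(q-1)\qnumb{r-2}{q}$.
\end{proof}

\begin{theorem}\label{thm:hyperbolic}
For large $r$, there is a $2$-$(r,r-1,q^{35}(q^{r-2}-1))_{\Omega^+(q)}$ design without repeated blocks. Hence $b_{\Omega^+(q)}(2,r,r-1)\asymp q^{3r}$.
\end{theorem}

\begin{proof}
We call $L_\infty$ and the $L_\alpha$ the \emph{centers}. Two different centers meet in dimension at most $5$, and each block of $D$ meets the center it was built from in dimension at least $r-2$. So for large $r$, a block determines its center, and its multiplicity is at most $q^6$. We write $D$ as a sum of $q^{15}$ sets $D^{(i)}$, some of them empty.

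A random $3$-subspace of the polar space lies in a given generator with probability $O(q^{-3r})$, and there are $O(q^{2r})$ centers. So there is a totally singular $15$-subspace $U$ that meets each center in dimension at most $2$. Identify $V/U^\perp$ with $\F_{q^{15}}$. As $U$ is dual to this space, each $\beta\in C_3(15)$ defines a linear map $\hat\beta\colon V\to V/U^\perp\to U$ of the same rank. The maps $g_\beta=\mathrm{id}+\hat\beta$ are isometries with $g_\beta g_{\beta'}=g_{\beta+\beta'}$. Let $K_1,\ldots,K_{q^{15}}$ be the cosets of $C_2(15)$ in $C_3(15)$, and let
\[
  \bar D=\sum_i\sum_{\beta\in K_i}g_\beta D^{(i)}.
\]
For a line $T$, Lemma~\ref{lem:forms} shows that the multiset $\{g_{-\beta}T\mid\beta\in K_i\}$ does not depend on $i$. So $\bar D$ is a design whose index is $q^{30}$ times the index of $D$.

To see that $\bar D$ has no repeated blocks, let $g_\beta B=B'$ for blocks $B,B'$ of $D$ with centers $L,L'$. We have to show that $\beta=0$. We have $\dim(g_\beta L\cap L')\geq r-3$ and $\dim(g_\beta L\cap L)\geq r-15$, so $L=L'$ for large $r$. Suppose that $\beta\neq0$, so that $\rk\beta\geq9$. The image of $L$ in $V/U^\perp$ has codimension $\dim(L\cap U)\leq2$. Hence $\{x\in L\mid\hat\beta x\in L\cap U\}$ has codimension at least $9-2-2=5$ in $L$. This contradicts $\dim(g_\beta L\cap L)\geq r-3$.

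The last claim follows from \eqref{eq:size} and Theorem~\ref{thm:fisher}(c).
\end{proof}

\section{Trades}\label{sec:trades}

We return to an arbitrary type $Q$ and $t\leq k\leq r$. Let $\cX$ be the set of all $k$-subspaces of $\PS$, which we now call blocks, and let $n=\#\cX$. Then $\log n=O(r^2)$. Let $W$ be the $v\times n$ inclusion matrix of $t$-subspaces and blocks, with columns $W_B$. Its row space $\cF\subseteq\R^\cX$ has dimension $d\leq v$. A \emph{trade} is a vector in $\ker W=\cF^\perp$. Double counting shows that $\cF$ contains the function $B\mapsto[T\subseteq B]$ for every subspace $T$ of dimension at most $t$.

The \emph{position} of two blocks $B,B'$ is the pair
\[
  (i,j)=\big(k-\dim(B\cap B'),\ k-\dim(B\cap B'^\perp)\big).
\]
The positions that occur are those with $0\leq j\leq i\leq k$ and $i-j\leq r-k$. They are symmetric in $B$ and $B'$, and by Witt's theorem they label the orbits of $G$ on pairs. So their adjacency matrices $A_{i,j}$ span a commutative algebra, and each $G$-invariant subspace of $\R^\cX$ is a sum of common eigenspaces of this algebra. We fix a block $B_0$ and call a vector \emph{invariant} if it is fixed by the stabilizer $G_0$ of $B_0$.

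\begin{lemma}\label{lem:invariant}
Let $(i,j)$ denote the position of a variable block and $B_0$. The invariant functions in $\cF$ are spanned by the functions $q^{-\alpha i-\beta j}$ with integers $\alpha,\beta\geq0$ and $\alpha+\beta\leq t$.
\end{lemma}

\begin{proof}
The number of $t$-tuples of vectors of $B$ whose first $\alpha$ entries lie in $B_0$ and whose next $\beta$ entries lie in $B_0^\perp$ is $q^{tk-\alpha i-\beta j}$. So these functions belong to $\cF$.

Conversely, the invariant functions are spanned by the $G_0$-averages of the rows of $W$. The orbit of a $t$-subspace $T$ is determined by $\alpha=\dim(T\cap B_0)$ and $\alpha+\beta=\dim(T\cap B_0^\perp)$. Counting adapted bases, the number of members of this orbit in $B$ is proportional to
\[
  \prod_{l=0}^{\alpha-1}(q^{k-i}-q^l)\prod_{l=0}^{\beta-1}(q^{k-j}-q^{k-i+l})\prod_{l=0}^{t-\alpha-\beta-1}(q^k-q^{k-j+l}).
\]
This is a polynomial of degree at most $t$ in $q^{-i}$ and $q^{-j}$.
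\end{proof}

The next lemma is part of the bivariate $P$-polynomial structure found in \cite{BCPVZ}. We include a proof.

\begin{lemma}\label{lem:generate}
Each $A_{i,j}$ is a polynomial in $A_{1,0}$ and $A_{1,1}$.
\end{lemma}

\begin{proof}
Let $(B,B')$ have position $(i,j)$ and let $(B',B'')$ have position $(1,1)$. Write $H=B'\cap B''$ and $B''=H+\langle y\rangle$, so that $H=B'\cap y^\perp$. The first coordinate of the position of $(B,B'')$ is at most $i+1$. If it equals $i+1$, there is an $x\in(B\cap B')\setminus H$. Then $B\cap B'^\perp=B\cap H^\perp$ contains $x\notin y^\perp$, so $B\cap B''^\perp$ is a hyperplane of $B\cap B'^\perp$. Thus the position is $(i+1,j+1)$. Every pair $(B,B'')$ in this position arises in this way: take $x\in B\setminus B''^\perp$ and $B'=(B''\cap x^\perp)+\langle x\rangle$.

So modulo the $A_{i',j'}$ with $i'\leq i$, the product $A_{i,j}A_{1,1}$ is a positive multiple of $A_{i+1,j+1}$. Moreover, $A_{i+1,0}$ has a positive coefficient in $A_{i,0}A_{1,0}$, as one sees by choosing $B'$ inside $B+B''$. The claim follows by induction on $i$.
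\end{proof}

Trades can be \emph{lifted} from smaller polar spaces. Let $t\leq k_0\leq k$ and $0\leq r_0-k_0\leq r-k$, and let $Y$ be a subspace of codimension $k_0$ in $B_0$. Then $Y^\perp/Y$ contains a polar space $\PS_0$ of type $Q$ and rank $r_0$ that contains $B_0/Y$. Taking preimages maps the $k_0$-subspaces of $\PS_0$ to blocks and preserves positions. It maps trades to trades, because $(T+Y)/Y$ has dimension at most $t$ for each $t$-subspace $T$.

\begin{theorem}\label{thm:trades}
There is an integer $\kappa\geq2$, depending only on $Q$ and $t$, such that $\ker W$ is spanned by integral trades of $\ell_1$-norm at most $\kappa$.
\end{theorem}

\begin{proof}
Let $\nu=\binom{t+2}{2}$, $k_0=\min(k,\nu)$ and $r_0=k_0+\min(r-k,\nu)$. There are only finitely many such pairs $(r_0,k_0)$. So we can choose $\kappa$ such that the trades of $\PS_0$ always have an integral basis of $\ell_1$-norm at most $\kappa$. Let $\mathcal K$ be the span of the integral trades of $\PS$ of norm at most $\kappa$. It is $G$-invariant, so it suffices to show that it contains each common eigenspace $E\subseteq\ker W$.

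Each eigenspace contains a non-zero invariant vector, namely the projection of the unit vector $\one_{B_0}$. By Lemma~\ref{lem:invariant}, $\cF$ is therefore a sum of at most $\nu$ eigenspaces. By Lemma~\ref{lem:generate}, each of them differs from $E$ in the eigenvalue of $A_{1,0}$ or $A_{1,1}$. Hence some product $Z$ of at most $\nu$ factors $A_{1,j}-\theta I$ annihilates $\cF$, but not $E$. The vector $x=Z\one_{B_0}$ is an invariant trade with a non-zero component in $E$, and it is supported on positions $(i,j)$ with $i\leq\nu$.

Let $m(i,j)$ be the sum of the entries of $x$ in position $(i,j)$. By Lemma~\ref{lem:invariant}, an invariant vector is a trade if and only if
\[
  \sum_{i,j}m(i,j)\,q^{-\alpha i-\beta j}=0\qquad\text{for all }\alpha+\beta\leq t.
\]
This condition involves neither $r$ nor $k$, and all positions of $\PS$ with $i\leq\nu$ occur in $\PS_0$. So the invariant vector of $\PS_0$ with the same sums $m(i,j)$ is a trade. Its lift lies in $\mathcal K$, and the $G_0$-average of the lift is $x$. Thus $x\in\mathcal K$ and $E\subseteq\mathcal K$.
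\end{proof}

For the rest of the article, let $2t<k\leq r$ and let $r$ be large. The exponent in \eqref{eq:count} is concave in $k$. Evaluating it at $k=2t+1$ and $k=r$, we get
\begin{equation}\label{eq:many}
  n\geq q^rv^2.
\end{equation}
The following sets will serve as absorbers, in the spirit of \cite{Keevash}.

\begin{lemma}\label{lem:switch}
There is a set $\cG$ of $O(r^4)$ blocks with subsets $P_j$ for $|j|\leq r^4$, such that $W\one_{P_j}=W\one_{P_0}+jW_{B_0}$.
\end{lemma}

\begin{proof}
Let $r_0$ be a large constant and $k_0=\max(2t+1,r_0-r+k)$. By \eqref{eq:many}, the numbers $n_0$ and $v_0$ of $k_0$-subspaces and $t$-subspaces of $\PS_0$ satisfy $2^{n_0}>(n_0+1)^{v_0}$. So two different sets of $k_0$-subspaces cover each $t$-subspace equally often. Their difference is a trade with entries in $\{0,\pm1\}$, and we may assume that its support contains $B_0/Y$. Lifting it, we get disjoint sets $I,J\subseteq\cX\setminus\{B_0\}$ of bounded size with $W\one_J=W\one_I+W_{B_0}$.

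The $G_0$-orbit of each $B\in I\cup J$ has at least $q^{r/2-1}$ elements. Indeed, if $k>r/2$, then $Y\neq0$, and the proper non-zero subspace $B\cap B_0$ of $B_0$ has at least $\qnumb{k}{q}$ images. If $k\leq r/2$, a point of $B$ outside $B_0$ has at least $q^{2r-k-2}$ images, while a block has fewer than $q^k$ points.

So choosing random elements of $G_0$ one at a time, we find $2r^4$ pairwise disjoint images of $I\cup J$. Let $\cG$ be their union. Let $P_j$ consist of the image of $J$ in $r^4+j$ of them and the image of $I$ in the others.
\end{proof}

Let $\cL$ be the lattice generated by the columns of $W$.

\begin{lemma}\label{lem:lattice}
For $\lambda_*=2\prod_{i=0}^{t-1}(q^{k-i}-1)$, we have $\lambda_*\one\in\cL$.
\end{lemma}

\begin{proof}
We first give integer weights to the generators such that each $t$-subspace has total weight $2$. Fix a generator $L_0$. For $0\leq e\leq t$, consider the generators meeting $L_0$ in dimension $e$. The number of them through a $t$-subspace $T$ depends only on $e'=\dim(T\cap L_0)$. It is $0$ for $e'>e$. For $e'=e$, it is the number of generators of $T^\perp/T$ disjoint from a given one, which is a power of the characteristic $p$ \cite[Lemma 9.4.2]{BCN}. Solving this triangular system, we find integer weights with constant total weight a power of $p$. The all-one weights give the total weight $\prod_{i=1}^{r-t}(q^{i+\epsilon}+1)$, whose $p$-part divides $2$. An integral combination of the two has total weight $2$.

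Ray-Chaudhuri and Singhi~\cite{RS} proved that in a finite vector space, $t$-designs of $k$-subspaces with repeated blocks exist for all sufficiently large $\lambda$ that satisfy the integrality conditions. These conditions hold for all multiples of $\lambda_*/2$. The difference of two such designs gives integer weights on the $k$-subspaces of a generator with total weight $\lambda_*/2$ on each of its $t$-subspaces. Combining the two weightings proves the claim.
\end{proof}

\section{Rounding}\label{sec:rounding}

Theorem~\ref{thm:trades} verifies a hypothesis of the existence theorem in \cite{KLP}, with a constant that does not grow with $k$. That theorem requires more than $d^6$ blocks, which is too many for our purpose. Instead, we show that real solutions can be rounded on a small random set of blocks. We use the canonical filtration of a lattice (see \cite{Grayson}), Gaussian estimates in the style of Banaszczyk~\cite{Ban}, and the following result.

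\begin{theorem}[Regev, Stephens-Davidowitz~\cite{RSD}]\label{thm:rm}
Let $\Lambda\subseteq\R^m$ be a lattice all of whose sublattices have determinant at least $1$, and let $\tau=10(\log m+2)$. Then $\sum_{z\in\Lambda}e^{-\pi\tau^2|z|^2}\leq3/2$.
\end{theorem}

For a sequence $S=(B_1,\ldots,B_m)$ of blocks, let $\cL(S)$ be the lattice generated by the $W_{B_i}$, and let
\[
  \Lambda(S)=\Big\{x\in\Z^m\ \Big|\ \sum_ix_iW_{B_i}=0\Big\}.
\]
If $\cL(S)$ has rank $d$, let $\ell_S(B)$ be the least value of $|\xi|^2$ over all real $\xi$ with $W_B=\sum_i\xi_iW_{B_i}$. By duality, it is the maximum of $f(B)^2/\sum_if(B_i)^2$ over the non-zero $f\in\cF$. We call $S$ \emph{dominating} if $\cL(S)$ has rank $d$ and $\ell_S(B)\leq1$ for all $B\in\cX$. This property is preserved when blocks are added.

Let $S$ be dominating. For $y\in\R^m$, let $f_y\in\cF$ be the function that minimizes $\sum_i(y_i-f(B_i))^2$, and denote the minimum by $|y|_S^2$. The group $\cF_\Z$ of integer-valued functions in $\cF$ embeds into $\Z^m$ by restriction. We put $s=r^2$ and
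\[
  \rho(S)=\sum_{y\in\Z^m/\cF_\Z}e^{-\pi s^2|y|_S^2}\geq1.
\]
The orthogonal projection of $\Z^m$ to the span of $\Lambda(S)$ is the dual lattice $\Lambda(S)^*$. Its kernel is $\Hom(\cL(S),\Z)$, while $\cF_\Z=\Hom(\cL,\Z)$. Hence
\begin{equation}\label{eq:rho}
  \rho(S)=[\cL:\cL(S)]\sum_{z\in\Lambda(S)^*}e^{-\pi s^2|z|^2}.
\end{equation}

\begin{lemma}\label{lem:good}
There is a dominating set $S^*$ of $O(r^2v)$ blocks with $\rho(S^*)=1+o(1)$.
\end{lemma}

\begin{proof}
\emph{Step 1: a generating set.} Let $S\subseteq\cX$ be such that $\cL(S)$ has rank $d$. The lattice $\Lambda(S)$ has the same determinant as its orthogonal complement in $\Z^S$, which contains $d$ independent $0/1$-vectors. So $1\leq\det\Lambda(S)\leq n^{d/2}$. Adding a block $B\notin S$ multiplies the determinant by $\mu\sqrt{1+\ell_S(B)}$, where $\mu$ is the order of $W_B$ modulo $\cL(S)$. We start with $d$ independent columns and add blocks with $\mu>1$ or $\ell_S(B)>1$ as long as possible. After at most $d\log_2n$ steps, we reach a dominating set $S_0$ with $\cL(S_0)=\cL$.

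\emph{Step 2: a potential.} For a lattice $\Gamma\subseteq\Z^\cX$, let $\Phi(\Gamma)=\log_\kappa\det\Gamma-\rk\Gamma$. The standard inequality $\det(\Gamma+\Gamma')\det(\Gamma\cap\Gamma')\leq\det\Gamma\det\Gamma'$ shows that $\Phi$ is submodular. So for $S\supseteq S_0$, there is a largest minimizer $\Gamma(S)$ of $\Phi$ among the sublattices of $\Lambda(S)$, and $\Gamma(S)\subseteq\Gamma(S')$ for $S\subseteq S'$. The lattice $\Gamma(S)$ is primitive in $\Lambda(S)$. It contains every vector of $\Lambda(S)$ of length at most $\kappa$, as adjoining such a vector does not increase $\Phi$. Let
\[
  M(S)=\R^S/\R\Gamma(S),\qquad H(S)=\#S+\Phi(\Gamma(S)),\qquad\Psi(S)=2H(S)-\dim M(S).
\]
Since $H(S)=\dim M(S)+\log_\kappa\det\Gamma(S)$ and $H(S)\leq\#S+\Phi(\Lambda(S))$, we have $0\leq\Psi(S)\leq d(2+\log_2n)$.

Let $S'=S\cup\{B\}$ with $B\notin S$. If $\Gamma(S')\subseteq\Z^S$, then $\Gamma(S')=\Gamma(S)$ and $\Psi(S')=\Psi(S)+1$. Otherwise, the natural map $M(S)\to M(S')$ is surjective. In this case $\Gamma(S')\cap\Z^S$ has rank one less than $\Gamma(S')$, and its determinant is not larger, since the coordinate $B$ takes integer values. So $\Phi(\Gamma(S'))\geq\Phi(\Gamma(S))-1$, that is, $H(S')\geq H(S)$. In both cases $\Psi(S')\geq\Psi(S)$, and $\Psi(S')\geq\Psi(S)+1$ unless $M(S)\to M(S')$ is an isomorphism.

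\emph{Step 3: an extremal set.} Choose $S^*\supseteq S_0$ such that $(\kappa+1)\Psi(S^*)-\#S^*$ is maximal. Comparison with $S_0$ gives $\#S^*=O(d\log n)=O(r^2v)$. Adding at most $\kappa$ blocks to $S^*$ increases $\Psi$ by less than $1$, so it induces an isomorphism on $M$. In particular, each block has a well-defined image in $M(S^*)$. The resulting linear map $\R^\cX\to M(S^*)$ extends the quotient map on $\R^{S^*}$. It annihilates each integral trade of $\ell_1$-norm at most $\kappa$, because such a trade lies in $\Gamma(S')$, where $S'$ is the union of $S^*$ and its support. By Theorem~\ref{thm:trades}, the map annihilates all trades. Therefore $\Gamma(S^*)=\Lambda(S^*)$.

Write $\Lambda=\Lambda(S^*)$. A primitive sublattice of $\Lambda^*$ of rank $j$ has determinant $\det\Gamma/\det\Lambda$, where $\Gamma\subseteq\Lambda$ is its annihilator. As $\Phi(\Gamma)\geq\Phi(\Lambda)$, this determinant is at least $\kappa^{-j}$. So Theorem~\ref{thm:rm} applies to $\kappa\Lambda^*$, with $\tau=O(r)$. By \eqref{eq:rho} and the inequality $\sum c_i^e\leq(\sum c_i)^e$ for $c_i\geq0$ and $e\geq1$, we get $\rho(S^*)\leq1+2^{-s^2/(\kappa\tau)^2}=1+o(1)$.
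\end{proof}

The blocks of $S^*$ might be too concentrated to fit into a small design. So we transfer its property to a random sequence.

\begin{lemma}\label{lem:sample}
Let $m=2r^8v$, and let $S=(B_1,\ldots,B_m)$ consist of independent uniformly random blocks. With probability $1-o(1)$, $S$ is dominating, $\rho(S)\leq3/2$, and
\begin{equation}\label{eq:spectral}
  \sum_{i=1}^mf(B_i)^2\geq\frac{m}{4n}\sum_{B\in\cX}f(B)^2\qquad\text{for all }f\in\cF.
\end{equation}
\end{lemma}

\begin{proof}
As $G$ is transitive, the orthogonal projector $\Pi$ onto $\cF$ has the constant diagonal $d/n$. So $f(B)^2\leq\frac dn\sum_{B'}f(B')^2$ for $f\in\cF$. The matrix Chernoff bound \cite[Thm.~1.1]{Tropp} says that a sum of $m'$ independent positive semidefinite $d\times d$ matrices with mean $I$ and norm at most $d$ has an eigenvalue below $m'/2$ with probability at most $de^{-m'/(8d)}$. Thus with probability $1-o(1)$, already the first half of $S$ satisfies the lower bound in \eqref{eq:spectral}, and so it is dominating. We fix such a first half and expose the remaining blocks one by one.

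Let $R$ be a dominating sequence, and write $\phi(R)=\log\rho(R)$. Choose the class $y$ at random with probability proportional to $e^{-\pi s^2|y|_R^2}$. Let $\sigma(B)=\E_y\|f_y(B)\|^2$, where $\|\cdot\|$ is the distance to the nearest integer, and let $\bar\sigma\leq\frac14$ be the average of $\sigma$ over $\cX$. When a block $B$ is appended, the classes above $y$ are the $(y,z)$ with $z\in\Z$, and
\[
  |(y,z)|_{R+B}^2=|y|_R^2+\frac{(z-f_y(B))^2}{1+\ell_R(B)}.
\]
With $\eta=e^{-s^2/4}$, we have $\sum_{z\in\Z}e^{-\pi s^2(z-\xi)^2/2}\leq1-\|\xi\|^2+\eta$ for all $\xi\in\R$. As $\ell_R(B)\leq1$, it follows that
\begin{equation}\label{eq:step}
  \phi(R+B)\leq\phi(R)-\sigma(B)+\eta.
\end{equation}

Now append $gS^*$ with $g\in G$. Extending $y$ by the integers nearest to the values of $f_y$ increases its squared norm by at most $\sum_{B\in gS^*}\|f_y(B)\|^2$. By Jensen's inequality,
\[
  \phi(R+gS^*)\geq\phi(R)-\pi s^2\sum_{B\in gS^*}\sigma(B).
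\]
On the other hand, if $R$ has length at most $m$, we may append its blocks to $gS^*$, and \eqref{eq:step} gives $\phi(R+gS^*)\leq\phi(S^*)+\eta m$. Averaging over $g$, we obtain
\begin{equation}\label{eq:gain}
  \phi(R)\leq\phi(S^*)+\eta m+\Delta\bar\sigma\qquad\text{with}\qquad\Delta=\pi s^2\#S^*=O(r^6v).
\end{equation}

Let $\phi_\infty=\phi(S^*)+\eta(m+\Delta)=o(1)$. For a uniformly random block $B$, \eqref{eq:step} and \eqref{eq:gain} yield
\[
  \E\,\phi(R+B)-\phi_\infty\leq(1-1/\Delta)(\phi(R)-\phi_\infty).
\]
By \eqref{eq:gain}, we start with $\phi(R)-\phi_\infty\leq\Delta$. After $m/2$ steps, $\E\,\phi(S)\leq\phi_\infty+\Delta e^{-m/(2\Delta)}=o(1)$, since $m/\Delta\gg r^2$ and $\log\Delta=O(r)$. As $\phi\geq0$, Markov's inequality completes the proof.
\end{proof}

\begin{lemma}\label{lem:round}
Let $S$ be a dominating sequence of length $m=2r^8v$ with $\rho(S)\leq3/2$. If $\xi\in\R^m$ and $\sum_i\xi_iW_{B_i}\in\cL$, there is an $x\in\Z^m$ with $\sum_ix_iW_{B_i}=\sum_i\xi_iW_{B_i}$ and $|x_i-\xi_i|\leq r^3$ for all $i$.
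\end{lemma}

\begin{proof}
By \eqref{eq:rho}, $\cL(S)=\cL$. After subtracting an integral solution, we may assume that $\xi$ lies in the span of $\Lambda=\Lambda(S)$. On this span, let $\Theta(c)=\sum_{x\in\Lambda}e^{-\pi|x-c|^2/s^2}$. By Poisson summation and \eqref{eq:rho}, any two values of $\Theta$ differ by a factor of at most $3$.

Choose $x\in\Lambda$ with probability proportional to $e^{-\pi|x-\xi|^2/s^2}$. Let $c$ be the projection of $\pm r^3$ times the $i$-th unit vector to the span of $\Lambda$. Then
\[
  \E\,e^{2\pi\langle x-\xi,c\rangle/s^2}=e^{\pi|c|^2/s^2}\,\frac{\Theta(\xi+c)}{\Theta(\xi)}\leq3e^{\pi r^2}.
\]
By Markov's inequality, $\pm(x_i-\xi_i)\geq r^3$ has probability at most $3e^{-\pi r^2}$. As $\log m=O(r)$, with positive probability none of these $2m$ events occurs.
\end{proof}

\section{Small designs}\label{sec:small}

\begin{theorem}\label{thm:small}
For large $r$ and all $k$ with $2t<k\leq r$, there is a non-empty $t$-$(r,k,\lambda)_Q$ design with at most $4r^{13}\qbinom{r}{t}{Q}$ blocks.
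\end{theorem}

\begin{proof}
Let $m=2r^8v$. We have $\lambda_*v/\qbinom{k}{t}{q}=O(v)$. So there is a multiple $\lambda$ of $\lambda_*$ such that $N=\lambda v/\qbinom{k}{t}{q}$ lies between $r^5m$ and $2r^5m$. By Lemma~\ref{lem:lattice}, $\lambda\one\in\cL$.

Take $\cG$ and the $P_j$ from Lemma~\ref{lem:switch}, and let $a=\#\cG=O(r^4)$. Choose $g_1,\ldots,g_m\in G$ independently and uniformly, and put $B_i=g_iB_0$ and $u=\sum_i\one_{g_iP_0}$. The following three statements hold with probability $1-o(1)$.
\begin{itemize}
\item The sequence $S=(B_1,\ldots,B_m)$ has the properties in Lemma~\ref{lem:sample}.
\item The sets $g_i\cG$ are pairwise disjoint. Indeed, $m^2a^2/n=o(1)$ by \eqref{eq:many}.
\item All entries of $n\Pi u$ have absolute value at most $2am\leq N$. To see this, note that each row of $\Pi$ has sum $1$, sum of squares $d/n$, and entries bounded by $d/n$. So an entry of $n\Pi u$ is a sum of $m$ independent variables bounded by $ad$, with mean in $[0,a]$ and second moment at most $a^2d$. By Bernstein's inequality, the bound fails for a given entry with probability at most $2e^{-3m/(10d)}=o(1/n)$.
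\end{itemize}
We fix such a choice and let $w=\frac Nn\one-\Pi u$. Then $0\leq w(B)\leq2N/n\leq1$ for all $B$, and $Ww=\lambda\one-Wu$. Form a set $D_0$ by including each block $B$ independently with probability $w(B)$. With probability $1-o(1)$, it is disjoint from all $g_i\cG$, since $2amN/n=o(1)$ by \eqref{eq:many}.

Let $h_i\in\cF$ be the function $f_y$ for the $i$-th unit vector $y$. By linearity, $f=\sum_if(B_i)h_i$ for all $f\in\cF$, so $W_B=\sum_ih_i(B)W_{B_i}$ for all blocks $B$. Moreover, $\sum_jh_i(B_j)^2\leq1$. As $S$ is dominating and satisfies \eqref{eq:spectral}, we get $|h_i(B)|\leq1$ and $\sum_Bh_i(B)^2\leq4n/m$. Hence
\[
  \xi_i=\sum_{B\in\cX}\big(w(B)-\one_{D_0}(B)\big)h_i(B)
\]
has mean $0$ and variance at most $8N/m\leq16r^5$. By Bernstein's inequality, $|\xi_i|\leq r^4/2$ for all $i$ with probability $1-o(1)$. We fix a set $D_0$ with both properties. Now
\[
  \sum_i\xi_iW_{B_i}=W(w-\one_{D_0})=\lambda\one-Wu-W\one_{D_0}\in\cL.
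\]
By Lemma~\ref{lem:round}, this vector equals $\sum_ix_iW_{B_i}$ with integers $|x_i|\leq r^4$. The disjoint union $D=D_0\cup g_1P_{x_1}\cup\ldots\cup g_mP_{x_m}$ satisfies
\[
  W\one_D=W\one_{D_0}+Wu+\sum_ix_iW_{B_i}=\lambda\one.
\]
So $D$ is a design, and it has $N\leq4r^{13}v$ blocks.
\end{proof}

\begin{corollary}\label{cor:main}
Let $t\geq2$, and let $Q$ be any type.
\begin{enumerate}[(a)]
\item For large $r$ and $2t<k<r$, we have $q^{2tr-\gamma(r,k)}\ll b_Q(t,r,k)\ll r^{13}q^{2tr}$.
\item Let $0<\delta\leq1$, and let $r$ be large in terms of $Q$, $t$ and $\delta$. Then
\[
  q^{(2t-\delta)r}\leq b_Q(t,r,k)\leq q^{(2t+\delta)r}
\]
for all but $O(\delta^{-2})$ values of $k\in\{t,\ldots,r\}$.
\item For fixed $c\geq t$ and $r\to\infty$, we have $b_Q(t,r,r-c)=r^{O(1)}q^{2tr}$.
\end{enumerate}
\end{corollary}

\begin{proof}
Parts (a) and (c) follow from Theorems~\ref{thm:fisher} and~\ref{thm:small}. By (a), an exception in (b) satisfies $k\leq2t$, $k=r$ or $\gamma(r,k)>\delta r/2$. In the last case, one of the $2t^2$ terms $\gcd(k-i,z)$ of $\gamma(r,k)$ exceeds $\delta r/(4t^2)$. As $k-i\leq r$ and $z\leq4r$, we get $k-i=zl/l'$ with positive integers $l,l'\leq16t^2/\delta$. This leaves $O(\delta^{-2})$ values of $k$.
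\end{proof}

\section{Open questions and future work}\label{sec:outlook}

Let $\Delta_\lambda$ be the least positive $\lambda$ allowed by the integrality conditions. The natural complete statement would be
\[
  b_Q(t,r,k)\asymp\Delta_\lambda\,q^{t(2r-k)}\qquad\text{for all }t\leq k\leq r.
\]
We have not proved or disproved it. Theorem~\ref{thm:hyperbolic} confirms it for $Q=\Omega^+(q)$, $t=2$ and $k=r-1$, and Corollary~\ref{cor:main} confirms it up to a factor $q^{\delta r}$ for all but boundedly many $k$. We have not tried to optimize the factor $r^{13}$, and we do not know whether it can be removed.

Apart from $k\leq2t$, the exceptional values of $k$ lie within a bounded distance of a rational multiple of $r$ with small denominator. There, the integrality conditions may admit designs with far fewer blocks than $t$-subspaces. The method of Section~\ref{sec:rounding} cannot produce such designs, so constructions like the one in Section~\ref{sec:hyperbolic} seem to be needed. In particular, is $b_Q(t,r,r-1)\asymp q^{(t+1)r}$ for the other types, and for $t\geq3$?

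For $k=r$, we have $\Delta_\lambda=1$. Here the question is whether $2$-$(r,r,\lambda)_Q$ designs with bounded $\lambda$ exist in arbitrarily large rank.

\begin{thebibliography}{99}
\bibitem{Ban} W.~Banaszczyk. Inequalities for convex bodies and polar reciprocal lattices in $\R^n$. \emph{Discrete Comput. Geom.}, 13:217--231, 1995.
\bibitem{BCPVZ} P.-A.~Bernard, N.~Cramp\'e, L.~Poulain d'Andecy, L.~Vinet, and M.~Zaimi. Bivariate $P$-polynomial association schemes. arXiv:2212.10824.
\bibitem{BCN} A.~E.~Brouwer, A.~M.~Cohen, and A.~Neumaier. \emph{Distance-Regular Graphs}. Springer, 1989.
\bibitem{Delsarte} P.~Delsarte. An algebraic approach to the association schemes of coding theory. \emph{Philips Res. Rep. Suppl.}, 10, 1973.
\bibitem{DG} P.~Delsarte and J.-M.~Goethals. Alternating bilinear forms over $GF(q)$. \emph{J. Combin. Theory Ser. A}, 19:26--50, 1975.
\bibitem{Grayson} D.~R.~Grayson. Reduction theory using semistability. \emph{Comment. Math. Helv.}, 59:600--634, 1984.
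\bibitem{Keevash} P.~Keevash. The existence of designs. arXiv:1401.3665.
\bibitem{KK} M.~Kiermaier and L.~Klawuhn. A new characterization of designs and an associated LP bound. arXiv:2612.00648.
\bibitem{KSW} M.~Kiermaier, K.-U.~Schmidt, and A.~Wassermann. Designs in finite classical polar spaces. \emph{Des. Codes Cryptogr.}, doi:10.1007/s10623-024-01491-x. arXiv:2403.11188.
\bibitem{KLP} G.~Kuperberg, S.~Lovett, and R.~Peled. Probabilistic existence of regular combinatorial structures. \emph{Geom. Funct. Anal.}, 27:919--972, 2017.
\bibitem{RS} D.~K.~Ray-Chaudhuri and N.~M.~Singhi. $q$-Analogues of $t$-designs and their existence. \emph{Linear Algebra Appl.}, 114/115:57--68, 1989.
\bibitem{RSD} O.~Regev and N.~Stephens-Davidowitz. A reverse Minkowski theorem. \emph{Ann. of Math. (2)}, 199:1--49, 2024.
\bibitem{SW} K.-U.~Schmidt and C.~Wei\ss{}. Packings and Steiner systems in polar spaces. \emph{Comb. Theory}, 3(1), \#11, 2023.
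\bibitem{Segre} B.~Segre. Forme e geometrie hermitiane, con particolare riguardo al caso finito. \emph{Ann. Mat. Pura Appl. (4)}, 70:1--201, 1965.
\bibitem{Tropp} J.~A.~Tropp. User-friendly tail bounds for sums of random matrices. \emph{Found. Comput. Math.}, 12:389--434, 2012.
\bibitem{Weiss} C.~Wei\ss{}. Nontrivial $t$-designs in polar spaces exist for all $t$. \emph{Des. Codes Cryptogr.}, 93:971--981, 2025.
\bibitem{XFY} L.~Xu, T.~Feng, and S.~Yu. On the nonexistence of Steiner systems in finite classical polar spaces. arXiv:2612.10412.
\end{thebibliography}

\end{document}
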